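\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=25mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ord}{\operatorname{ord}}
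\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\KUold}{\mathrm{KUold}}
\newcommand{\KUnew}{\mathrm{KUnew}}

\title{Kohnen--Ueda local newforms for covers of quasi-split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishimoto proved that the Kohnen--Ueda newforms of a representation of the double cover of $\SL_2$ occur only at the conductor.
We extend this to all tame covers of quasi-split simply connected almost simple groups in very good residual characteristic $p$, with arbitrary nebentypus and with coefficients of any characteristic other than $p$.
The space of newforms is identified with a sum of Whittaker spaces.
For split classical groups, the theorem has counterexamples at every excluded prime.
\end{abstract}

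\tableofcontents

\section{Introduction}
\subsection*{Background \& Main results}
Casselman \cite{cas} gave a local explanation of the newforms of Atkin--Lehner \cite{al}: a generic representation of $\GL_2$ over a local field has one new vector up to scalars, and it appears at the first level where there is a fixed vector.
Local newforms have since been studied for $\GL_n$ \cite{jpss}, for $\SL_2$ \cite{lr}, and for other classical groups (see for instance \cite{ato,che}), each time with a family of compact subgroups adapted to the group.

In half-integral weight, the classical theory is due to Kohnen \cite{koh} and Ueda \cite{ued}.
Roberts--Schmidt \cite{rs} related a space of local newforms for $\widetilde{\SL_2}(F)$ to Whittaker models, but their newforms can occur at several levels.
Ishimoto \cite{ish} found the local counterpart of the definition of Kohnen and Ueda, in which the kernel of a twisting operator $\cR_\varpi$ is also counted as old.
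For a $p$-adic field $F$ with $p$ odd, he proved that these newforms exist exactly for the representations that are generic for a character of conductor $0$, that they occur only at the conductor, and that they span a space of dimension $1$ or $2$.
His proof runs through the classification of the representations of $\widetilde{\SL_2}(F)$.
Hecke operators on new vectors in this setting are computed in \cite{bkp}.

We show that this is a general phenomenon.
In this introduction we describe the split case; the text treats quasi-split groups.
Let $F$ be a non-archimedean local field with ring of integers $\cO$, maximal ideal $\fp=\varpi\cO$ and residual characteristic $p$.
Let $G$ be a split simply connected almost simple group over $F$ for which $p$ is very good, and let $\tG$ be a central extension of $G$ by a finite group of order prime to $p$.
Let $K_m$ be the Borel congruence subgroup $\Gamma_0(\fp^m)$, normalized so that it is generated by $T(\cO)$ and
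\[
x_\alpha(\fp^{-m(\operatorname{ht}\alpha-1)}),\qquad x_{-\alpha}(\fp^{m\operatorname{ht}\alpha})\qquad(\alpha>0).
\]
For $\SL_2$ this is the group used in \cite{ish}.
A character $\eta$ of the preimage of $T(\cO)$, of conductor $c(\eta)$, defines spaces $\pi^{K_m}_\eta$.
We use the levels $m\geq m_0=\max(2,c(\eta)+1)$, and write $c_\eta(\pi)$ for the least such $m$ with $\pi^{K_m}_\eta\neq0$.
The old space is spanned by the vectors coming from level $m-1$ (if $m>m_0$) and by the vectors fixed by $x_\alpha(\fp^{-1})$ for some simple root $\alpha$.
For $\SL_2$ the latter form the kernel of $\cR_\varpi$.
Finally, put
\[
W(\pi)=\bigoplus_a\pi_{N,\psi_a},
\]
where $\psi_a$ runs over the generic characters of conductor $0$ of the maximal unipotent subgroup $N$, up to conjugation by $T(\cO)$.

\begin{theorem}[=Theorem \ref{thm:main}, split case]\label{thm:intro}
Let $\pi$ be an irreducible smooth representation of $\tG$ over an algebraically closed field of characteristic different from $p$.
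Assume that the preimage of the center of $G$ acts on $\pi$ by $\eta$.
\begin{enumerate}[(1)]
\item If $W(\pi)=0$, then $\pi^{K_m,\KUnew}_\eta=0$ for every $m\geq m_0$.
\item If $W(\pi)\neq0$, then $c=c_\eta(\pi)$ is finite, $\pi^{K_m,\KUnew}_\eta=0$ for $m\neq c$, and the natural map
$\pi^{K_c,\KUnew}_\eta\to W(\pi)$ is an isomorphism.
\end{enumerate}
\end{theorem}

For covers of higher degree the spaces $\pi_{N,\psi_a}$ can have large dimension.
The theorem says that all of $W(\pi)$ is nevertheless reached as soon as there is one nonzero fixed vector.
When Whittaker models are unique, the conclusion has the same form as in rank one.

\begin{corollary}[=Corollary \ref{cor:mp}]
Let $F$ be a $p$-adic field with $p$ odd, and let $\pi$ be a complex irreducible genuine representation of the metaplectic double cover of $\Sp_{2n}(F)$, as in Theorem \ref{thm:intro} (2).
Then $\pi^{K_c,\KUnew}_\eta$ has dimension $1$ or $2$.
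In the second case it is the sum of two lines, on which the twisting operator of the long simple root has the eigenvalues $\pm\gamma_F(\varpi,\psi)q^{-1/2}\vol(\cO)$.
\end{corollary}

We also bound $c_\eta(\pi)$ in terms of the depth (Theorem \ref{thm:conductor}), and show that for a split classical group none of the excluded primes can be allowed (Proposition \ref{prop:sharp}).
The precise relation with \cite{ish}, including the levels below $m_0$, is explained in \S\ref{subsec:rankone}.

The proof uses neither a classification nor the uniqueness of Whittaker models.
We first interpolate between consecutive levels by groups with a rational parameter.
This is a form of Rodier's compact approximation of the Whittaker model \cite{rod}, close in spirit to the subgroups of Raskin \cite{ras}.
(For Whittaker spaces of covers at pro-$p$ Iwahori level, see \cite{ggk}.)
The new vectors at each step are measured by the action of a finite group which centralizes a regular nilpotent element.
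The main point is that this action is trivial once $\pi$ has any fixed vector of lower level.
The intertwining argument of Moy--Prasad \cite{mp} does not give this directly, because $\eta$ can be linearized only from half of its depth on.
We recover the other half by means of equivariant maps from the Lie algebra to the group (Lemma \ref{lem:key}).
This device was suggested by Ng\^o's homomorphism from the regular centralizer to all centralizers \cite[\S2.1]{ngo}.

\subsection*{Organization}
The algebraic lemmas are collected in \S\ref{sec:prelim}.
In \S\ref{sec:main} we define conductors and newforms and state the results.
In \S\ref{sec:inj} we determine the kernel of the map from $\pi^{K_m}_\eta$ to $W(\pi)$, and in \S\ref{sec:surj} its image.
The excluded primes are the subject of \S\ref{sec:var}.

\subsection*{Convention \& Notation}
The field $F$ may have any characteristic.
Put $q=\#(\cO/\fp)$.
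The valuation $\ord$, with $\ord\varpi=1$, is extended to an algebraic closure $\overline F$; we call $\ord b$ the order of $b$.
All representations and characters are smooth, over an algebraically closed field $C$ of characteristic different from $p$.
We fix a character $\psi\colon F\to C^\times$ which is trivial on $\cO$ and not on $\fp^{-1}$.
The letter $\epsilon$ denotes a sufficiently small positive rational number.

If a pro-$p$ group $J$ acts on $V$ and $\theta$ is a character of $J$, then $V^{J,\theta}$ is the $\theta$-eigenspace and $e(J,\theta)$ is the projector onto it.
We often use two facts.
If $J=J_1J_2$ with closed subgroups $J_i$, then $e(J,\theta)=e(J_1,\theta)e(J_2,\theta)$.
If $e(J,\theta)e(J',\theta')\neq0$, then $\theta=\theta'$ on $J\cap J'$.

\section{Quasi-logarithms and covariants}\label{sec:prelim}
\subsection{Groups and filtrations}
Let $\bG$ be a split simply connected almost simple group over $\cO$, of rank $l$ and Coxeter number $h$.
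Fix a pinning, with torus $\mathbf T$, opposite Borel subgroups $\mathbf{TN}$ and $\mathbf B^-=\mathbf{TN}^-$, simple roots $\Delta$ and root vectors $\mathsf e_\alpha$.
Let $\check\rho$ be the half sum of the positive coroots, and $\bg=\bigoplus_j\bg(j)$ the grading of the Lie algebra by height.

Let $L/F$ be a Galois extension whose group $\Gamma$ acts faithfully on $\bG$ by pinned automorphisms.
Combining the two actions of $\Gamma$, put $G=\bG(L)^\Gamma$ and $\fg=\bg(L)^\Gamma$, and define $T,N,N^-,B^-$ and their Lie algebras in the same way.
Every quasi-split simply connected absolutely almost simple group over $F$ is of this form, and the split case is $L=F$.
Except in \S\ref{sec:var}, we assume that
\[
p\text{ is very good for }\bG,\qquad p\nmid\#\Gamma.
\]
The first condition means $p\nmid l+1$ in type $A_l$, $p>2$ in types $B,C,D$, $p>3$ in types $G_2,F_4,E_6,E_7$, and $p>5$ in type $E_8$.
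By the second, taking $\Gamma$-invariants is exact on $\cO$-modules.

By a \emph{point} we mean an element $x$ of $(X_*(\mathbf T)\otimes\Q)^\Gamma$.
Choose $t_x\in\mathbf T(\overline F)$ with $\ord\alpha(t_x)=\alpha(x)$ for all roots $\alpha$.
The Moy--Prasad lattice $\fg_{x,u}$ consists of the $X\in\fg$ such that the coordinates of $\Ad(t_x)X$ have order $\geq u$.
For $u>0$, the group $G_{x,u}$ consists of the $g\in G$ such that $t_xgt_x^{-1}$ is integral and congruent to $1$ modulo elements of order $\geq u$.
The index $u+$ indicates strict inequality.
These groups are pro-$p$, and
\[
[G_{x,u},G_{x,u'}]\subset G_{x,u+u'},\qquad G_{x,u}=N_{x,u}T_uN^-_{x,u},
\]
where a subgroup carries the induced filtration.
Put $T_0=\mathbf T(\cO_L)^\Gamma$.
For $g\in G$ we write $G_{gx,u}$ and $\fg_{gx,u}$ for the conjugates by $g$, and call $gx$ a \emph{translated point}.

The algebra $E=(L^\Delta)^\Gamma$ is a product of tame extensions of $F$, indexed by $\Delta/\Gamma$.
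Let $\cO_E$ be its maximal order and $\fp_E$ the radical of $\cO_E$.
The simple root coordinates give a surjective homomorphism $N\to E$, $n\mapsto\bar n$, and the simple roots give $\delta\colon T\to E^\times$, whose kernel is the center $Z$.
The determinant of the Cartan matrix is prime to $p$, so $\delta$ induces bijections
\begin{equation}\label{eq:torus}
T_{u+}\longrightarrow1+\varpi^u\fp_E\qquad(u=0,1,2,\dots).
\end{equation}

\subsection{A quasi-logarithm}
The following construction is standard; compare \cite[Appendix C]{bkv}.
Let $\sigma$ be the standard representation of $\bG$ in the classical types, and the adjoint representation otherwise.
Its trace form $\langle\ ,\ \rangle$ is perfect on $\bg$, because $p$ is very good \cite[I.5.3]{ss}.
It is invariant under pinned automorphisms, since it comes from a form over $\mathbb Z$ proportional to the Killing form.
Define $\cL\colon\bG\to\bg$ by
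\[
\langle\cL(g),Y\rangle=\tr\bigl((\sigma(g)-1)\,d\sigma(Y)\bigr),
\]
and replace $\cL$ by its average over $\Gamma$.
Then $\cL$ is defined over $\cO$, commutes with conjugation and with $\Gamma$, sends $1$ to $0$, and has the identity as its derivative at $1$.

Embed $\bG$ in a general linear group over $\cO$.
The formal inverse of $\cL$ is a series
\[
\cE(Y)=1+Y+\sum_{k\geq2}\cE_k(Y),
\]
where $\cE_k$ is an equivariant matrix-valued polynomial over $\cO$, homogeneous of degree $k$.
By equivariance, this one series converges on $\fg_{x,0+}$ for all translated points $x$.
For $X\in\fg$ put $\psi_X(g)=\psi(\langle X,\cL(g)\rangle)$.

\begin{lemma}\label{lem:log}
Let $x$ be a point, let $u,u',r>0$, and put $s=r+1$.
\begin{enumerate}[(a)]
\item The maps $\cL$ and $\cE$ are inverse bijections between $G_{x,u}$ and $\fg_{x,u}$.
They match the intersections with $T,N,N^-,B^-$ and with the corresponding Lie algebras.
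For $g\in G_{x,u}$ and $g'\in G_{x,u'}$ we have $\cL(gg')\equiv\cL(g)+\cL(g')$ modulo $\fg_{x,u+u'}$.
\item The annihilator of $\fg_{x,u+}$ for $\psi(\langle\ ,\ \rangle)$ is $\fg_{x,-1-u}$.
The map $X\mapsto\psi_X$ identifies the character groups of $G_{x,r/2+}/G_{x,r+}$ and $G_{x,r}/G_{x,r+}$ with $\fg_{x,-s}/\fg_{x,r/2-s}$ and $\fg_{x,-s}/\fg_{x,-s+}$, respectively.
\item Let $x_1,x_2$ be translated points and $Y_i\in\fg_{x_i,-s}$.
If $\psi_{Y_1}=\psi_{Y_2}$ on $G_{x_1,r/2+}\cap G_{x_2,r/2+}$, then the two cosets $Y_i+\fg_{x_i,r/2-s}$ meet.
\end{enumerate}
\end{lemma}
\begin{proof}
After conjugation by $t_x$, the first and last assertions of (a) follow because $\cL$ is a $\Gamma$-equivariant isomorphism of formal completions over $\cO$.
The subgroups and subalgebras in (a) are characterized by the existence and the value of limits under the cocharacters $\pm2\check\rho$, so they are respected.

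Over $L$, the annihilator in (b) is computed on each weight space, using that $\psi\circ\tr_{L/F}$ is trivial on $\varpi^{-1}\fp_L$ and not on $\varpi^{-1}\cO_L$.
The result descends by averaging over $\Gamma$.
The rest of (b) follows from (a).

In (c), $\cE$ maps $\fg_{x_1,r/2+}\cap\fg_{x_2,r/2+}$ into the intersection of the two groups.
Hence $Y_1-Y_2$ annihilates this lattice, and so lies in the sum of the two annihilators.
\end{proof}

\subsection{Covariants}
A \emph{covariant} is a $\bG$-equivariant polynomial map $\bg\to\bg$ over $\cO_L$.
Let $f\in\bg(\cO_L)$ be a sum of generators of the negative simple root spaces.
We need the Kostant section \cite{kos} in the integral form proved by Riche \cite[\S\S3.1, 3.2 and 4]{ric}:
\begin{quote}
There are homogeneous invariant polynomials $\chi_1,\dots,\chi_l$ on $\bg$ and a direct summand $\mathbf s$ of $\bg(\cO_L)$ such that $\chi=(\chi_i)$ maps $S=f+\mathbf s$ isomorphically onto the affine $l$-space over $\cO_L$.
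At every geometric point $Y$ of $S$ one has $\bg=\mathbf s\oplus[\bg,Y]$.
\end{quote}
The gradients $\nabla\chi_i$ with respect to $\langle\ ,\ \rangle$ are covariants.
Over $\C$, the next lemma is due to Kostant.

\begin{lemma}\label{lem:cov}
\begin{enumerate}[(a)]
\item Let $j\geq1$.
Over the residue field of $L$, the map $\ad f\colon\bg(-j)\to\bg(-j-1)$ is surjective.
Each element of its kernel is the reduction of $Q(f)$ for some covariant $Q$ which is homogeneous of degree $j$.
\item Every covariant has the form $\sum_i\omega_i(\chi)\nabla\chi_i$, with polynomials $\omega_i$ over $\cO_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Infinitesimal equivariance gives $[Y,Q(Y)]=0$ for every covariant $Q$.
At a geometric point $Y$ of $S$, the centralizer of $Y$ in $\bg$ has dimension $l$, and the $\nabla\chi_i(Y)$ are linearly independent because $\chi|_S$ is an isomorphism.
So they form a basis of the centralizer.
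A homogeneous covariant of degree $j$ sends $f$ into $\bg(-j)$, which gives the description of the kernel in (a).
The map $\ad f\colon\mathbf b^-\to\mathbf n^-$ has kernel of dimension at most $l$, and is therefore surjective.

The $\nabla\chi_i$ span a direct summand of $\cO_L[S]\otimes\bg$.
This summand contains $Q|_S$, since it does so at the generic point.
Hence $Q-\sum_i\omega_i(\chi)\nabla\chi_i$ vanishes on $S$ for suitable $\omega_i$.
The conjugates of $S$ are dense in the generic fiber of $\bg$, because $\bg=\mathbf s\oplus[\bg,f]$.
This proves (b).
\end{proof}

\begin{lemma}\label{lem:key}
Let $r>0$ be rational and $s=r+1$.
Let $Q$ be a homogeneous covariant of degree $j\geq1$, and let $\kappa\in L$ satisfy $\ord\kappa>js$.
Assume that $\kappa Q$ commutes with $\Gamma$, and put
\[
\phi(X)=\cE(\kappa Q(X)).
\]
Then $\phi$ maps $\fg_{x,-s}$ into $G_{x,\ord\kappa-js}$ for every translated point $x$, and has the following properties.
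\begin{enumerate}[(a)]
\item The element $\phi(X)$ centralizes $X$.
If $x$ is a point, $y\in\mathfrak t$ and $X\in(y+\fn^-)\cap\fg_{x,-s}$, then $\phi(y)\in T_{0+}$, $\phi(X)\in N^-\phi(y)$ and $\chi(X)=\chi(y)$.
\item For $i=1,2$, let $x_i$ be a translated point, and let $X_i\in\fg_{x_i,-s}$ satisfy $X-X_i\in\fg_{x_i,r/2-s}$.
Then $g_i=\phi(X_i)^{-1}\phi(X)$ lies in $G_{x_i,r/2+}$.
If $\chi(X_1)=\chi(X_2)$, then $\psi_X(g_1)=\psi_X(g_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from homogeneity and Lemma \ref{lem:log}.
By infinitesimal equivariance, each matrix $\cE_k(\kappa Q(X))$ commutes with $X$.
The rest of (a) follows on contracting $X$ to $y$ by the cocharacter $-2\check\rho$, which keeps $X$ inside $\fg_{x,-s}$.

For (b), let $\tau$ be an indeterminate and write
\[
\cL\bigl(\cE(\tau Q(Y'))^{-1}\cE(\tau Q(Y))\bigr)=\sum_{k\geq1}\tau^kM_k(Y,Y').
\]
The $M_k$ are equivariant polynomial maps $\bg\times\bg\to\bg$ over $\cO_L$ which vanish on the diagonal.
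Let $I$ be the ideal of the diagonal.
The invariant polynomial $\langle Y,M_k(Y,Y')\rangle$ lies in $I$.
Modulo $I^2$ it equals $\langle Q_k(Y'),Y-Y'\rangle$, where $Q_k$ is its gradient in $Y$ along the diagonal, which is a covariant.
We also have
\[
\chi_i(Y)-\chi_i(Y')\equiv\langle\nabla\chi_i(Y'),Y-Y'\rangle\pmod{I^2}.
\]
By Lemma \ref{lem:cov} (b), there are therefore polynomials $B_k$ over $\cO_L$ with
\begin{equation}\label{eq:Bk}
\langle Y,M_k(Y,Y')\rangle\equiv B_k(\chi(Y),\chi(Y'))\pmod{I^2}.
\end{equation}

Choose $b\in\overline F$ of order $s$, and substitute $Y=bX$, $Y'=bX_i$ and $\tau=\kappa b^{-j}$.
Then $\ord\tau>0$, and $(Y,Y')$ is conjugate under $\bG(\overline F)$ to a pair of integral elements whose difference has order at least $r/2$.
Since $M_k$ vanishes on the diagonal, $g_i\in G_{x_i,r/2+}$.
Both sides of \eqref{eq:Bk} are invariant, so
\[
b\langle X,\cL(g_i)\rangle-\sum_{k\geq1}\tau^kB_k(\chi(bX),\chi(bX_i))
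\]
has order greater than $r$.
If $\chi(X_1)=\chi(X_2)$, the series does not depend on $i$.
Hence $\langle X,\cL(g_1)-\cL(g_2)\rangle$ is an element of $F$ of order greater than $r-s=-1$, and $\psi$ is trivial on it.
\end{proof}

\section{Main theorem}\label{sec:main}
\subsection{The covering group}
Let $\tG$ be a topological central extension of $G$ by a finite group of order prime to $p$.
We write $\widetilde A$ for the preimage of a subgroup $A\subset G$.
The preimage of a pro-$p$ subgroup has a unique Sylow pro-$p$ subgroup, which gives a splitting over that subgroup.
The lift of an element $g$ does not depend on the subgroup containing it: it is the only lift whose $p^k$-th powers tend to $1$.
These lifts are compatible with conjugation.
We use them to regard all pro-$p$ subgroups of $G$, and also $N$ and $N^-$, as subgroups of $\tG$.

For $m\geq1$, let $K_m$ be the group of $g\in G$ such that $\check\rho(\varpi)^mg\check\rho(\varpi)^{-m}$ lies in $\bG(\cO_L)$ and reduces into $\mathbf B^-$ modulo $\varpi^{m-1}\fp_L$.
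Then $K_m=(K_m\cap N)T_0(K_m\cap N^-)$.
For a root of height $j>0$ and for its negative, the conditions on the coordinates are, respectively,
\begin{equation}\label{eq:Km}
\ord>-1-(j-1)m,\qquad\ord\geq jm.
\end{equation}
Let $K_m^+$ be the pro-$p$ subgroup obtained by replacing $T_0$ with $T_{0+}$.
For $o\in\Delta/\Gamma$, define $N_{m,o}$ like $K_m\cap N$, but allow order $\geq-1$ for the simple roots in $o$.

\subsection{Definition of conductors}
Fix a character $\eta$ of $\widetilde T_0$.
Let $m_0$ be the least integer $m\geq2$ such that $\eta$ is trivial on $T_{m-1}$.
\emph{From now on all levels satisfy $m\geq m_0$.}
Then $\eta|_{T_{0+}}$ extends to a character $\eta$ of $K_m^+$ which is trivial on both unipotent factors.
For a representation $V$ of $\tG$, let $V^{K_m}_\eta$ be the subspace of $V^{K_m^+,\eta}$ on which $\widetilde T_0$ acts by $\eta$, and put
\[
c_\eta(V)=\inf\{m\geq m_0\mid V^{K_m}_\eta\neq0\}.
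\]

For $a\in\cO_E$ define a character of $N$ by $\psi_a(n)=\psi(\tr_{E/F}(a\bar n))$, and let $W_a(V)=V_{N,\psi_a}$ be the space of coinvariants.
Its dual is the space of $\psi_a$-Whittaker functionals.
Let $\cA$ be a set of representatives of $\cO_E^\times/\delta(T_0)$, which is finite by \eqref{eq:torus}.
We write
\[
\lambda\colon V\longrightarrow W(V)=\bigoplus_{a\in\cA}W_a(V)
\]
for the natural map.

\subsection{Main theorem}
For $m>m_0$ we have $K_m\cap B^-\subset K_{m-1}$.
So the averaging operator $\iota=e(K_m\cap N,1)$ agrees with $e(K_m^+,\eta)$ on $V^{K_{m-1}}_\eta$, and maps this space into $V^{K_m}_\eta$.

\begin{definition}\label{def:new}
Let $D_m$ be the span of the vectors of $V^{K_m}_\eta$ that are fixed by some $N_{m,o}$.
Put
\[
V^{K_m,\KUold}_\eta=\iota\bigl(V^{K_{m-1}}_\eta\bigr)+D_m,\qquad
V^{K_m,\KUnew}_\eta=V^{K_m}_\eta/V^{K_m,\KUold}_\eta,
\]
where the first summand is omitted for $m=m_0$.
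\end{definition}

For a unit $a$, the character $\psi_a$ is trivial on $K_m\cap N$ and nontrivial on every $N_{m,o}$.
Hence
\begin{equation}\label{eq:lambda}
\lambda\circ\iota=\lambda,\qquad\lambda(D_m)=0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\pi$ be an irreducible representation of $\tG$ on which $\widetilde Z$ acts by $\eta$.
\begin{enumerate}[(1)]
\item If $W(\pi)=0$, then $\pi^{K_m,\KUnew}_\eta=0$ for all $m$.
\item If $W(\pi)\neq0$, then $c=c_\eta(\pi)$ is finite, and the sequence
\[
0\longrightarrow D_m\longrightarrow\pi^{K_m}_\eta\overset{\lambda}{\longrightarrow}W(\pi)\longrightarrow0
\]
is exact for every $m\geq c$.
We have $\pi^{K_m,\KUnew}_\eta=0$ for $m\neq c$, and $\lambda$ induces an isomorphism $\pi^{K_c,\KUnew}_\eta\cong W(\pi)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $W_m=\lambda(\pi^{K_m}_\eta)$ and $W_{m_0-1}=0$.
By Lemma \ref{lem:twist} and Corollary \ref{cor:inj}, the kernel of $\lambda$ on $\pi^{K_m}_\eta$ is $D_m$, and $W(\pi)$ is the increasing union of the $W_m$.
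By \eqref{eq:lambda} we obtain
\[
\pi^{K_m,\KUnew}_\eta\cong W_m/W_{m-1}.
\]
This proves (1), and the finiteness of $c$ in (2).
Clearly $W_m=0$ for $m<c$.
A nonzero vector of $\pi^{K_c}_\eta$ generates $\pi$, so Proposition \ref{prop:surj} (i) and Lemma \ref{lem:twist} give $W_c=W(\pi)$.
\end{proof}

Let $d(\pi)$ be the depth of $\pi$, that is, the infimum of the $u\geq0$ such that $\pi^{G_{z,u+}}\neq0$ for some point $z$.
Let $d(\eta)$ be the least $u\geq0$ such that $\eta$ is trivial on $T_{u+}$.

\begin{theorem}\label{thm:conductor}
In case (2) of Theorem \ref{thm:main} we have
\[
c_\eta(\pi)\leq\lfloor2\max(d(\pi),d(\eta))\rfloor+2.
\]
If $G$ is split and $d(\pi)>d(\eta)$, then also $c_\eta(\pi)\geq\frac h{h-1}(d(\pi)+1)$.
In the latter situation, $c_\eta(\pi)=2d(\pi)+2$ for $G=\SL_2(F)$.
\end{theorem}
\begin{proof}
Let $m$ be the asserted upper bound.
Then $m\geq m_0$ and $(m-1)/2>\max(d(\pi),d(\eta))$.
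Proposition \ref{prop:surj} (ii) and Lemma \ref{lem:twist} show that $\pi^{K_m}_\eta\neq0$.

For the lower bound put $c=c_\eta(\pi)$, $w=c(1-1/h)\geq1$ and $z=w\check\rho$.
We have $w\leq c$, and $(j+1)w\geq jc$ for $j<h$.
So \eqref{eq:Km} gives $G_{z,(w-1)+}\subset K_c^+$.
Hence $d(\pi)\leq\max(w-1,d(\eta))$, and therefore $d(\pi)\leq w-1$.
\end{proof}

\begin{corollary}\label{cor:mp}
Let $F$ be a $p$-adic field with $p$ odd, $C=\C$, and $\tG$ the metaplectic double cover of $\Sp_{2n}(F)$.
Let $\beta$ be the long simple root, and put
\[
\cR_\varpi v=\int_{\cO^\times}(t,\varpi)_{F,2}\,\pi(x_\beta(\varpi^{-1}t))v\,dt,
\]
where $(\ ,\ )_{F,2}$ is the Hilbert symbol.
If $\pi$ is genuine and as in Theorem \ref{thm:main} (2), then $\pi^{K_c,\KUnew}_\eta$ has dimension $1$ or $2$.
In the second case it has a basis $v_+,v_-$ with
\[
\cR_\varpi v_\pm=\pm\gamma_F(\varpi,\psi)q^{-1/2}\vol(\cO)\,v_\pm,
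\]
where $\gamma_F(\varpi,\psi)$ is the normalized Weil index.
\end{corollary}
\begin{proof}
Here $\cA$ has two elements, distinguished by the square class of $a_\beta$, and $\dim W_a(\pi)\leq1$ by Szpruch's uniqueness theorem \cite{szp}.
The operator $\cR_\varpi$ commutes with $\widetilde T_0$, since $\beta(T_0)=\cO^{\times2}$.
On the summand indexed by $a$ in \eqref{eq:decomp} below, it acts by $0$ if $a_\beta\in\fp$, and by $(a_\beta,\varpi)_{F,2}\,\mathcal G$ otherwise, where $\mathcal G=\int_{\cO^\times}(t,\varpi)_{F,2}\psi(\varpi^{-1}t)dt$.
Thus it preserves $\pi^{K_c}_\eta$ and $D_c$, and acts on the two summands of $W(\pi)$ by $\mathcal G$ and $-\mathcal G$.
Finally, $\mathcal G^2=(-1,\varpi)_{F,2}\,q^{-1}\vol(\cO)^2$ and $\gamma_F(\varpi,\psi)^2=(-1,\varpi)_{F,2}$.
\end{proof}

\subsection{Relation with the rank one theory}\label{subsec:rankone}
Take $n=1$ in Corollary \ref{cor:mp}.
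Then $K_m$ and $\pi^{K_m}_\eta$ are as in \cite{ish}, the map $\iota$ is the inclusion, and $D_m$ is the kernel of $\cR_\varpi$.
As $\cR_\varpi$ preserves $\pi^{K_m}_\eta$ for $m\geq m_0$, Definition \ref{def:new} agrees with that of \cite{ish} for $m>m_0$.
The two definitions, and the two conductors, agree completely unless $\pi$ has a nonzero vector of type $\eta$ at a level below $m_0$.
By the conductor formula of \cite{ish}, this happens only for constituents of principal series $\pi_\psi(\mu)$ with $\mu|_{\cO^\times}=\eta^{\pm1}$.
For those, Ishimoto separates the levels up to $m_0$, whereas we count them together.

His convention at these levels cannot be kept for general covers.
An irreducible unramified principal series of the tame cubic cover of $\SL_2(F)$ has $\dim W(\pi)=6$, while its Iwahori fixed vectors and their images under $\cR_\varpi$ span at most four dimensions.
It would thus have newforms of level $2$, although it has a fixed vector of level $0$.
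Ishimoto also shows that $D_c=0$ when the new space has dimension $2$; we make no such assertion in higher rank.

\section{Whittaker functionals on fixed vectors}\label{sec:inj}
In this section $V$ is any representation of $\tG$.

\subsection{Interpolation of the levels}
For $a\in\cO_E$, let $f\in\fg$ be the element of height $-1$ with $\langle f,\mathsf e_\alpha\rangle=a_\alpha$ for $\alpha\in\Delta$.
By $\mathbf T$-equivariance, the component of height $1$ of $\cL(n)$ is $\sum_\alpha\bar n_\alpha\mathsf e_\alpha$ for $n\in N$.
So $\psi_f=\psi_a$ on $N$.

Let $s\geq m_0-\epsilon$ be rational, and put $r=s-1>0$ and $x=s\check\rho$.
Then $f\in\fg_{x,-s}$, and $\eta$ is trivial on $T_r$.
Define
\[
H(s)=B^-_{x,0+}G_{x,r}=N_{x,r}B^-_{x,0+},\qquad K(s)=B^-_{x,0+}G_{x,r+}.
\]
The character $\psi_f$ of $G_{x,r}/G_{x,r+}$ is fixed by $G_{x,0+}$ and is trivial on $B^-_{x,r}$.
Hence there is a character $\theta_a$ of $H(s)$ which equals $\psi_f$ on $G_{x,r}$, and equals $\eta$, inflated through $B^-\to T$, on $B^-_{x,0+}$.
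Its restriction to the normal subgroup $K(s)$ is independent of $a$, and we call it $\eta$.

For a root of height $j>0$ and for its negative, the conditions defining $H(s)$ are
\begin{equation}\label{eq:Hs}
\ord\geq-1-(j-1)s,\qquad\ord>js.
\end{equation}
For $K(s)$ the first inequality is strict.
Comparing with \eqref{eq:Km}, we find that $K(m-\epsilon)=K_m^+$, and that $H_m=H(m-\epsilon)$ satisfies $H_m/K_m^+\cong\varpi^{-1}\cO_E/\varpi^{-1}\fp_E$.
The $\theta_a$ are all the extensions of $\eta$ to $H_m$, so
\begin{equation}\label{eq:decomp}
V^{K_m^+,\eta}=\bigoplus_{a\in\cO_E/\fp_E}V^{H_m,\theta_a}.
\end{equation}

\begin{lemma}\label{lem:twist}
If $\widetilde Z$ acts on $V$ by $\eta$, then the projections in \eqref{eq:decomp} induce an isomorphism
\[
V^{K_m}_\eta/D_m\cong\bigoplus_{a\in\cA}V^{H_m,\theta_a}.
\]
It turns $\lambda$ into the direct sum of the natural maps $V^{H_m,\theta_a}\to W_a(V)$.
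\end{lemma}
\begin{proof}
The group $\widetilde T_0$ permutes the summands of \eqref{eq:decomp}, so $V^{K_m}_\eta$ is a direct sum over the $T_0$-orbits in $\cO_E/\fp_E$.
A vector is fixed by $N_{m,o}$ if and only if it involves only indices with $a_o=0$.
Hence the orbits of nonunits contribute exactly $D_m$.
By \eqref{eq:torus}, the orbits of units are represented by $\cA$, and have stabilizer $ZT_{0+}$.
As $\widetilde ZT_{0+}$ acts on $V^{H_m,\theta_a}$ by $\eta$, Frobenius reciprocity identifies the contribution of such an orbit with $V^{H_m,\theta_a}$.
The map to $W_a(V)$ kills all the other summands of \eqref{eq:decomp}, because $H_m\cap N$ acts on them by characters other than $\psi_a$.
\end{proof}

From now until the end of \S\ref{sec:surj}, fix $a\in\cO_E^\times$ and put $V(s)=V^{H(s),\theta_a}$.
As $s$ grows, $H(s)\cap N$ increases and $H(s)\cap B^-$ decreases.
So for $s\leq s'$ the projector $e(H(s'),\theta_a)$ agrees on $V(s)$ with $e(H(s')\cap N,\psi_a)$.
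These maps make the $V(s)$ into a direct system, compatible with the maps to $W_a(V)$.

\begin{lemma}\label{lem:limit}
The natural map $\varinjlim V(s)\to W_a(V)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $N'$ be the kernel of $N\to E$, and $V'=V_{N'}$.
For an integer $u\geq0$, let $V'_u\subset V'$ be the subspace on which $\varpi^{-1-u}\cO_E$ acts by $\psi_a$ and $T_{u+}$ acts by $\eta$.

The map $\varinjlim V(s)\to V'_0$ is injective, since every compact subgroup of $N'$ lies in $H(s)$ for large $s$.
To see that it is surjective, lift a vector of $V'_0$ to $v\in V^{T_{0+},\eta}$.
For large $s$ the vector $v$ is fixed by $H(s)\cap N^-$, and then $e(H(s)\cap N,\psi_a)v$ is a lift in $V(s)$.

By \eqref{eq:torus}, the group $T_{0+}/T_{u+}$ permutes simply transitively the characters of $\varpi^{-1-u}\cO_E$ that agree with $\psi_a$ on $\varpi^{-1}\cO_E$.
So the projector $e(\varpi^{-1-u}\cO_E,\psi_a)$ maps $V'_0$ bijectively onto $V'_u$.
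Given any vector of $V'$, this projector sends it into $V'_u$ for large $u$, without changing its class in $W_a(V)$.
That class is zero if and only if the projection is zero for large $u$.
Hence $V'_0\cong W_a(V)$.
\end{proof}

\subsection{Crossing a jump}\label{subsec:jump}
By \eqref{eq:Hs}, the pair $(H(s),\theta_a)$ is a right continuous step function of $s$, whose jumps form a discrete set of rational numbers.
So it suffices to study the maps $V(s)\to V(s_0)$ with $s_0\geq m_0$ and $s=s_0-\epsilon$.
We attach $r_0,x_0$ to $s_0$ and $r,x$ to $s$ as before.
An affine root of height $j$ decreases by $j\epsilon$ when we move from $x_0$ to $x$.
Since $r_0>0$ and $\epsilon$ is small, it follows that
\begin{equation}\label{eq:incl}
G_{x,r}\subset G_{x_0,r_0}\subset G_{x,r/2+},\qquad B^-_{x,r/2+}\subset B^-_{x_0,0+},
\end{equation}
and likewise for the lattices.
Put
\[
\mathsf g_0=\fg_{x_0,0}/\fg_{x_0,0+},\qquad\mathsf g_*=\fg_{x_0,-s_0}/\fg_{x_0,-s_0+},\qquad U_j=N^-_{x,j\epsilon}\quad(1\leq j\leq h).
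\]
Both quotients are graded by height.
We have $U_1=N^-_{x,0+}$ and $U_h=N^-_{x_0,0+}$.
For $j<h$ we have $U_{j+1}=N^-_{x,j\epsilon+}$, and $\cL$ identifies $U_j/U_{j+1}$ with $\mathsf g_0(-j)$.
The group $U=U_1$ preserves the filtrations at $x_0$.
An element of $U_j$ with image $\nu\in\mathsf g_0(-j)$ acts on $\mathsf g_*$ as
\begin{equation}\label{eq:action}
1+\ad\nu+(\text{terms lowering the height by more than }j).
\end{equation}
Let $U_f$ be the stabilizer in $U$ of the class of $f$ in $\mathsf g_*$.
It normalizes the pair $(H(s_0),\theta_a)$.

\begin{proposition}\label{prop:jump}
The map $V(s)\to V(s_0)$ is injective, and its image is $V(s_0)^{U_f}$.
\end{proposition}
\begin{proof}
The groups $U$ and $G_{x_0,r_0}/G_{x_0,r_0+}$ act on $M=V^{K(s_0),\eta}$.
By Lemma \ref{lem:log} (b), $M$ is the direct sum of the $\psi_Y$-eigenspaces $M[Y]$ for $Y\in\mathsf g_*$, and $U$ permutes them.
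Since $B^-_{x_0,r_0}$ acts trivially, only elements $Y$ supported in negative heights occur.
We have $V(s_0)=M[f]$.
By \eqref{eq:Hs}, the group $H(s)$ is generated by $K(s_0)$, by $U$, and by the part of height $1$ of $G_{x_0,r_0}/G_{x_0,r_0+}$.
Therefore
\[
V(s)=\Bigl(\bigoplus_{Y\in\Omega}M[Y]\Bigr)^U,\qquad\Omega=f+\bigoplus_{j\geq1}\mathsf g_*(-j-1),
\]
and the map to $V(s_0)$ is the projection onto $M[f]$.

It remains to show that $U$ is transitive on $\Omega$.
Both $\mathsf g_0(-j)$ and $\mathsf g_*(-j-1)$ are given by coordinates of order $js_0$.
So Lemma \ref{lem:cov} (a) and the exactness of $\Gamma$-invariants show that $\ad f$ maps the first onto the second.
By \eqref{eq:action}, we can remove the components of height $-2,-3,\dots$ of an element of $\Omega$ one after another, using elements of $U_1,U_2,\dots$.
\end{proof}

Together with Lemma \ref{lem:limit}, this gives the following.

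\begin{corollary}\label{cor:inj}
The maps $V^{H_m,\theta_a}\to W_a(V)$ are injective.
Their images increase with $m$ and exhaust $W_a(V)$.
\end{corollary}

\section{Vanishing above the conductor}\label{sec:surj}
We now prove the remaining assertion used in \S\ref{sec:main}.
Note that the vector $v$ below is not required to have a nonzero image in $W(V)$.

\begin{proposition}\label{prop:surj}
Let $m\geq m_0$, and let $V$ be generated by a vector $v$.
Assume one of the following:
\begin{enumerate}[(i)]
\item $v\in V^{K_m^+,\eta}$;
\item for some point $z$ and some $0\leq u<(m-1)/2$, the vector $v$ is fixed by $G_{z,u+}$, and $\eta$ is trivial on $T_{u+}$.
\end{enumerate}
Then $V^{H_m,\theta_a}\to W_a(V)$ is an isomorphism.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:limit} and Proposition \ref{prop:jump}, it suffices to show that $U_f$ acts trivially on $V(s_0)$ for every rational $s_0\geq m$.
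We use the notation of \S\ref{subsec:jump}, and put $e=e(H(s_0),\theta_a)$.

In case (i), put $z=(m-\epsilon)\check\rho$.
Since $K_m^+=K(m-\epsilon)$ and $r\geq m-1-\epsilon$, the vector $v$ is fixed by $G_{z,r+}$, and $B^-_{z,0+}$ acts on it by $\eta$.
In case (ii), we may assume that $u\leq r/2$.
By Lemma \ref{lem:log}, there is $y\in\mathfrak t\cap\fg_{x,-s}$ with $\eta=\psi_y$ on $T_{r/2+}$; in case (ii) we take $y=0$.
As $y$ is orthogonal to $\fn^-$, we have $\eta=\psi_y$ on $B^-_{x,r/2+}$ and on $B^-_{z,r/2+}$.

\medskip\noindent
\emph{Step 1: a spanning set.}
The space $V(s_0)=eV$ is spanned by the vectors $e\tilde gv$ with $\tilde g\in\tG$.
Let $g$ be the image of $\tilde g$ in $G$, and put $x_1=x$ and $x_2=gz$.
The character $\theta_a$ is trivial on $G_{x_1,r+}\subset H(s_0)$, and $\tilde gv$ is fixed by $G_{x_2,r+}$.
Decomposing under the two abelian groups $G_{x_i,r/2+}/G_{x_i,r+}$, we see that $V(s_0)$ is spanned by the nonzero vectors of the form
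\[
w=e\,e_1e_2\,\tilde gv,\qquad e_i=e(G_{x_i,r/2+},\psi_{Y_i}),\quad Y_i\in\fg_{x_i,-s}.
\]
Fix such a $w$.
Since $e_1e_2\neq0$, Lemma \ref{lem:log} (c) allows us to assume that $Y_1=Y_2$.
Call this element $X$.

Since $ee_1\neq0$, it follows from \eqref{eq:incl} that $\psi_X=\psi_y$ on $B^-_{x,r/2+}$ and $\psi_X=\psi_f$ on $G_{x_0,r_0}$.
The annihilator of $\mathfrak b^-\cap\fg_{x,r/2+}$ is $\fn^-+\fg_{x,r/2-s}$.
So the first equality gives
\[
X_1\in y+\fn^-\quad\text{with}\quad X-X_1\in\fg_{x_1,r/2-s}.
\]
The second gives $X-f\in\fg_{x_0,-s_0+}$.
Taking annihilators in \eqref{eq:incl}, we have $\fg_{x,r/2-s}\subset\fg_{x_0,-s_0+}\subset\fg_{x,-s+}$, and hence
\begin{equation}\label{eq:X1}
X_1-f\in\fg_{x_0,-s_0+}\subset\fg_{x,-s+}.
\end{equation}
In the same way, $e_2\tilde gv\neq0$ gives
\[
X_2\in\Ad(g)(y+\fn^-)\quad\text{with}\quad X-X_2\in\fg_{x_2,r/2-s}.
\]
In case (ii), $\psi_X$ is trivial on $G_{x_2,r/2+}$, and we take $X_2=0$.
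In both cases $\chi(X_1)=\chi(y)=\chi(X_2)$.

\medskip\noindent
\emph{Step 2: elements that act on $w$ by a known scalar.}
Let $\phi$ be any map as in Lemma \ref{lem:key}.
We claim that
\begin{equation}\label{eq:eigen}
\phi(X_1)w=\eta(\phi(y))\,w\qquad\text{if $\phi(X_1)$ commutes with $e$.}
\end{equation}
By that lemma, $\phi(X)=\phi(X_i)g_i$ with $g_i\in G_{x_i,r/2+}$, and $\zeta=\psi_X(g_i)$ does not depend on $i$.
Each of these two factorizations takes place in a pro-$p$ group $G_{x_i,0+}$, and the lift of $\phi(X)$ is the same for both groups.
So they hold in $\tG$.
The element $\phi(X)$ normalizes $G_{x_i,r/2+}$ and fixes $X$.
Hence $\phi(X)$ and $\phi(X_i)$ commute with $e_i$, and $\phi(X_i)e_i=\zeta^{-1}\phi(X)e_i$.
It follows that
\[
\phi(X_1)e_1e_2=\zeta^{-1}e_1\phi(X)e_2=e_1e_2\,\phi(X_2).
\]
In case (i), Lemma \ref{lem:key} (a) shows that $g^{-1}\phi(X_2)g$ is an element of $B^-_{z,0+}$ with torus part $\phi(y)$.
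Thus $\phi(X_2)\tilde gv=\eta(\phi(y))\tilde gv$.
In case (ii) the same holds, because $\phi(X_2)=\phi(y)=1$.
This proves \eqref{eq:eigen}.

\medskip\noindent
\emph{Step 3: the action of $U_f$.}
We show by descending induction on $j$ that $U_f\cap U_j$ acts trivially on $V(s_0)$.
This holds for $j=h$, as $U_h\subset H(s_0)\cap N^-$.
Let $j<h$, and let $n\in U_f\cap U_j$ have image $\nu\in\mathsf g_0(-j)$.
We may assume that $\nu\neq0$, so that there is $\kappa\in L$ of order $js_0$.

By \eqref{eq:action} we have $[\nu,f]=0$.
By Lemma \ref{lem:cov} (a), $\nu$ is the class of $\kappa Q(f)$ for a homogeneous covariant $Q$ of degree $j$.
As $\nu$ and $f$ are fixed by $\Gamma$, we may replace $\kappa Q$ by its average over $\Gamma$.
Since $\ord\kappa-js=j\epsilon>0$, Lemma \ref{lem:key} applies to $\phi=\cE\circ\kappa Q$.

Let $w$ and $X_1$ be as in Step 1, and write $\phi(X_1)=n'\phi(y)$ with $n'\in N^-$.
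We have $\phi(y)\in T_{0+}\subset G_{x,j\epsilon+}$, and \eqref{eq:X1} gives
\[
\kappa Q(X_1)\equiv\kappa Q(f)\pmod{\fg_{x,j\epsilon+}}.
\]
Therefore $n'\in nU_{j+1}$.
Moreover, $\phi(X_1)$ fixes $X_1$, whose class in $\mathsf g_*$ is $f$ by \eqref{eq:X1}, and $T_{0+}$ acts trivially on $\mathsf g_*$.
So $n'\in U_f$.
In particular $\phi(X_1)$ commutes with $e$.
Since $\phi(y)$ acts on $V(s_0)$ by $\eta(\phi(y))$, equation \eqref{eq:eigen} says that $n'w=w$.
By the induction hypothesis, $n^{-1}n'\in U_f\cap U_{j+1}$ acts trivially on $V(s_0)$, and so $nw=w$.
The vectors $w$ span $V(s_0)$, which completes the induction.
\end{proof}

\section{Variation of the residual characteristic}\label{sec:var}
Definition \ref{def:new} and \eqref{eq:lambda} make sense for a split group in any residual characteristic.
In types $A,B,C,D$, the primes that are not very good are exactly the divisors of the determinant of the Cartan matrix.
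For each of them, newforms can occur above the conductor.

\begin{proposition}\label{prop:sharp}
Let $G$ be split, and suppose that $p$ divides the determinant of the Cartan matrix.
Take $\tG=G$, $C=\C$ and $\eta=1$, and let $\pi$ be an irreducible unramified principal series representation.
If $F$ has characteristic $p$, or if $\ord(p)$ exceeds a bound depending only on the root system, then $c_\eta(\pi)=2$ and $\pi^{K_m,\KUnew}_\eta\neq0$ for some $m>2$.
\end{proposition}
\begin{proof}
The group $K_2$ has index $\#(\bG/\mathbf B^-)(\cO/\fp^2)$ in a hyperspecial subgroup.
By the Iwasawa and Bruhat decompositions,
\[
1\leq\dim\pi^{K_2}\leq A\,q^{2\dim\mathbf N},
\]
where $A$ is the order of the Weyl group.
On the other hand, $(\cO^\times)^\Delta/\delta(T_0)$ surjects onto $\cO^\times/\cO^{\times p}$.
This group has at least $q^{\ord(p)}$ elements, and is infinite in characteristic $p$.
So we can choose a finite set $\cA'\subset(\cO^\times)^\Delta$ of elements in distinct $T_0$-orbits with $\#\cA'>\dim\pi^{K_2}$.
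Let $\lambda'$ be the natural map from $\pi$ to $\bigoplus_{a\in\cA'}W_a(\pi)$.

Realize $\pi$ as induced from $B^-$.
The functions supported on $B^-N$ form a subspace $C_c^\infty(N)$.
By the exactness of coinvariants, $\varphi\mapsto\int_N\varphi(n)\psi_a(n)^{-1}dn$ identifies its image in $W_a(\pi)$ with $\C$.
The $T_0$-orbits of the elements of $\cA'$ are compact and disjoint.
By Fourier inversion on $F^\Delta$, these integrals therefore take arbitrary prescribed values on $T_0$-invariant functions $\varphi$.
Such a $\varphi$ is fixed by $K_m\cap B^-$ for large $m$, and then $e(K_m\cap N,1)\varphi$ is a vector of $\pi^{K_m}$ with the same image under $\lambda'$.
Hence $\dim\lambda'(\pi^{K_m})\geq\#\cA'$ for large $m$.
If there were no newforms above level $2$, then \eqref{eq:lambda} would give $\lambda'(\pi^{K_m})=\lambda'(\pi^{K_2})$ for all $m$, a contradiction.
\end{proof}

We do not decide whether Theorem \ref{thm:main} holds at the other excluded primes, which concern exceptional and non-split groups, and we do not treat covers of degree divisible by $p$.

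\end{document}
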